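\documentclass[11pt,leqno]{amsart}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{conj}[theorem]{Conjecture}
\newcommand{\R}{\mathbb R}
\newcommand{\DN}{\lambda^{\mathrm{DN}}}

\begin{document}

\title{Dirichlet Eigenvalue Inequalities on Triangles and Convex Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We strengthen two inequalities of Endo, Liu and Mariano, which bound the first Dirichlet eigenvalue of a triangle from below in terms of its area, perimeter and Cheeger constant. Each receives a remainder whose order is optimal over all triangles, and the proof needs no computer assistance. We also obtain inequalities of both types for every planar convex domain. In particular, $\lambda_1\ge\frac43h^2$. The previous constant was $0.902$, and the new one is within four percent of the optimal value conjectured by Parini.
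\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Omega\subset\R^2$ be a bounded convex domain, and let $\lambda_1(\Omega)$ be the smallest eigenvalue of
\[
-\Delta u=\lambda u\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega .
\]
We compare it with the isoperimetric ratio and the Cheeger constant,
\[
T=T(\Omega):=\frac{|\partial\Omega|^2}{4|\Omega|},\qquad
h(\Omega):=\inf_{E\subset\Omega}\frac{|\partial E|}{|E|}.
\]
The classical lower bounds are Makai's inequality $\lambda_1|\Omega|\ge\frac{\pi^2}4T$ \cite{Ma} and Cheeger's inequality $\lambda_1\ge\frac14h^2$ \cite{Ch}.

A triangle $\triangle$ has $T\ge3\sqrt3$, with equality only if it is equilateral, and $h^2|\triangle|=(\sqrt T+\sqrt\pi)^2$. Siudeja \cite{Si} proved that
\begin{equation}\label{eq:Siudeja}
\lambda_1(\triangle)|\triangle|\le\frac{4\pi^2}9\,T .
\end{equation}
The corresponding lower bounds involve the functionals
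\begin{align*}
J_1(\triangle)&:=\lambda_1(\triangle)|\triangle|-\frac{\pi^2}4T-\frac{7\sqrt3\pi^2}{12},\\
J_2(\triangle)&:=\lambda_1(\triangle)|\triangle|-C_*(\sqrt T+\sqrt\pi)^2,
\qquad C_*:=\frac{4\pi^2}{(3+\sqrt{\pi\sqrt3})^2},
\end{align*}
both of which vanish at the equilateral triangle. Following numerical work of Antunes and Freitas \cite{AF}, the inequality $J_1\ge0$ was conjectured in \cite{Si} and \cite[Conjecture~6.7]{LS}. The inequality $J_2\ge0$ was conjectured by Parini \cite{Pa}. These two inequalities, with equality only for equilateral triangles, form the main theorem of the computer-assisted work of Endo, Liu and Mariano \cite{ELM}.

For general convex domains the central question is the following.

\begin{conj}[Parini \cite{Pa}]\label{conj}
The square minimizes $\lambda_1/h^2$ among planar convex domains. That is,
\[
\frac{\lambda_1(\Omega)}{h(\Omega)^2}\ge\frac{2\pi^2}{(2+\sqrt\pi)^2}=1.3870\ldots
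\]
\end{conj}

Parini obtained the lower bound $\pi^2/16\approx0.617$. Ftouhi \cite{Ft} raised it to $0.902$, the best earlier constant that we know of.

\medskip

Our first result determines $J_1$ and $J_2$ up to absolute factors.

\begin{theorem}\label{thm:tri}
Every triangle satisfies
\begin{equation}\label{eq:tri}
J_1(\triangle)\ge\frac12\bigl(T^{1/3}-\sqrt3\bigr),\qquad
J_2(\triangle)\ge\frac1{20}\bigl(T-3\sqrt3\bigr).
\end{equation}
Conversely, there is an absolute constant $C$ such that $J_1\le C(T^{1/3}-\sqrt3)$ and $J_2\le C(T-3\sqrt3)$ for every triangle.
\end{theorem}

Our second result removes the restriction to triangles.

\begin{theorem}\label{thm:convex}
Every bounded convex domain $\Omega\subset\R^2$ satisfies
\[
\lambda_1(\Omega)\ge\frac43\,h(\Omega)^2,\qquad
\lambda_1(\Omega)\ge\frac{\pi^2}{16}\,\frac{|\partial\Omega|^2+4\pi|\Omega|}{|\Omega|^2}.
\]
\end{theorem}

Thus the best constant in Cheeger's inequality for planar convex domains lies between $1.333$ and $1.388$. We do not prove Conjecture~\ref{conj}. In the second inequality the factor $\pi^2/16$ is optimal, and the square shows that $4\pi$ cannot be replaced by a number larger than $16$.

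\begin{remark}
Theorem~\ref{thm:tri} implies the main theorem of \cite{ELM} and is proved independently of it. This matters because of a sign error there. Lemmas~2.2 and~3.2 of \cite{ELM} add the spectral sum in the second derivative of $\lambda_1$, whereas perturbation theory subtracts it. The sum is then discarded to obtain a lower bound. The resulting estimate $\partial_x^2J_1\ge10.65$, for vertices $(0,0)$, $(1,0)$, $(x,y)$, fails at the equilateral triangle. Indeed, \eqref{eq:Siudeja} gives $J_1\le\frac{7\pi^2}{36}(T-3\sqrt3)$, so that $\partial_x^2J_1\le7\sqrt3\pi^2/12<9.98$ at that point.
\end{remark}

The proofs have three ingredients.

\begin{enumerate}[label=\emph{(\roman*)},leftmargin=*]
\item \textbf{Level sets with a moving cutoff.} We use the level-set functional of Bossel \cite{Bo} and Daners \cite{Da}. Each superlevel set is cut along an inner parallel curve whose depth depends on the level. The outer part is treated by Hersch's one-dimensional slicing \cite{He}. The inner part is confined to an inner parallel set, and this improves its isoperimetric inequality.

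\item \textbf{Reduction to one angle.} We cut a triangle into six cells and bound $\lambda_1|\triangle|$ by a sum of mixed eigenvalues of right triangles. Partitions that balance areas against angles were used by Bogosel, Bucur and Fragal\`a \cite{BBF}, following Solynin and Zalgaller \cite{SZ}, and by Li \cite{Li} for the polygonal Faber--Krahn inequality. In \cite{BBF,Li} each cell is compared with an isosceles triangle. We use Li's convolution formula, but retain the individual base angles, because they determine $T$.

\item \textbf{A bound for the mixed eigenvalue.} For angles near $\pi/6$ we use a $3\times3$ matrix, in the spirit of the method of intermediate problems \cite{WS}. For small angles we solve a Riccati inequality explicitly.
\end{enumerate}

All numerical inequalities below, including those in Table~\ref{tab}, can be checked with a calculator.

\subsection*{Structure of the paper}
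Section~\ref{sec:pre} collects facts about parallel sets and mixed eigenvalues. Section~\ref{sec:main} establishes the three ingredients. Theorems~\ref{thm:tri} and~\ref{thm:convex} are deduced in Sections~\ref{sec:tri} and~\ref{sec:convex}.

\section{Preliminaries}\label{sec:pre}

\subsection{Inner parallel sets}
Let $d$ be the distance to $\partial\Omega$, and put $\Omega_r:=\{d>r\}\subset\Omega$. For $r$ between zero and the inradius, the function $|\Omega_r|^{1/2}$ is concave by the Brunn--Minkowski inequality, and
\begin{equation}\label{eq:parallel}
-\frac{d}{dr}|\Omega_r|=|\partial\Omega_r|\le|\partial\Omega|-2\pi r .
\end{equation}
Kawohl and Lachand-Robert \cite{KL} proved that $h=h(\Omega)$ satisfies
\begin{equation}\label{eq:KL}
|\Omega_{1/h}|=\pi/h^2 .
\end{equation}

\begin{lemma}\label{lem:perimeter}
If $E$ is a bounded convex domain, $s>0$ and $\pi s^2\le|E|$, then $s|\partial E|\ge|E|+\pi s^2-|E_s|$.
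\end{lemma}

\begin{proof}
Let $\rho$ be the inradius of $E$. For $s\le\rho$, integrate \eqref{eq:parallel}. For $s>\rho$, the case already proved gives $|\partial E|\ge|E|/\rho+\pi\rho$. This is at least $|E|/s+\pi s$, since $\pi\rho s\le|E|$.
\end{proof}

Let $\varphi:=\mathsf J_1/\mathsf J_0$ be the quotient of the Bessel functions of orders one and zero, and let $j_0=2.4048\ldots$ be the first zero of $\mathsf J_0$. On $[0,j_0)$ the function $\varphi$ increases from $0$ to $\infty$, and
\begin{equation}\label{eq:bessel}
(s\varphi)'=s(1+\varphi^2),\qquad
\varphi(s)=s\big/\bigl(2-s^2/(4-s^2/(6-\cdots))\bigr).
\end{equation}

\subsection{Mixed eigenvalues}
Let $Q$ be a convex polygon with a distinguished side, its \emph{base}. We write $\DN(Q)$ for the first eigenvalue with the Dirichlet condition on the base and the Neumann condition on the other sides. For $0<a<\pi/2$, let $Q_a$ be a triangle with base angles $a$ and $\pi/2$. A change of variables gives
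\[
F(a):=2|Q_a|\DN(Q_a)=G(\tan^2a)\cot a,\qquad
G(z):=\min\frac{\int(v_X^2+zv_Y^2)}{\int v^2},
\]
where the integrals are over $\{X,Y>0,\ X+Y<1\}$ and $v=0$ on $X=0$. The function $G$ is concave and nondecreasing. Moreover,
\begin{equation}\label{eq:G}
\frac{\pi^2}4\le G\le6,\qquad G(1)=\frac{\pi^2}2,\qquad G(3)\ge\frac{\pi j_0^2}{2\sqrt3}>5.24 .
\end{equation}
The first two bounds follow from the one-dimensional Poincar\'e inequality and from the choice $v=X$. By reflection, $G(1)$ and $G(3)$ are the first eigenvalues of the square and the regular hexagon of inradius one. The last bound is then the Faber--Krahn inequality.

Map the strip $\{(x,t):0<t<\pi\}$ conformally onto $Q$, with the line $t=\pi$ going onto the base. Divide the Jacobian by $|Q|$, and extend it to a function $p_Q$ that is even and $2\pi$-periodic in $t$. Conformal invariance gives
\begin{equation}\label{eq:strip}
|Q|\DN(Q)=\inf\frac{\int|\nabla v|^2}{\int p_Qv^2},
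\end{equation}
the infimum being over $v\in H^1_0(\R\times(-\pi,\pi))$ that are even in $t$.

\begin{lemma}[Li {\cite[Sections 2.1--2.3, formula (2.3)]{Li}}]\label{lem:Li}
Let $Q$ be a convex polygon with base angles $a<\pi/2$ and $\pi/2$, corresponding to $x=-\infty$ and $x=+\infty$. Then $p_Q=p_{Q_a}*\nu$ for some probability measure $\nu$ on $\R\times(\R/2\pi\mathbb Z)$. Here, with $\gamma=\frac a\pi+\frac12$,
\[
p_{Q_a}(x,t)=\mathrm{const}\cdot e^{(\gamma-1)x}(\cosh x-\cos t)^{-\gamma}.
\]
\end{lemma}

We recall Li's argument. Put $Z=e^{x+it}$. By the Schwarz--Christoffel formula, $p_Q$ is a multiple of $|Z|^{2a/\pi}\prod_j|Z-r_j|^{-2\gamma_j}$, with $r_j,\gamma_j>0$ and $\sum\gamma_j=\gamma<1$. Feynman's parameter formula writes the product as an average of functions $(|Z-Z_0|^2+b^2)^{-\gamma}$. For $b>0$, each of these equals
\[
\frac{1-\gamma}\pi\int_{\mathbb C}|Z-w|^{-2\gamma}\frac{b^{2-2\gamma}}{(|w-Z_0|^2+b^2)^{2-\gamma}}\,dA(w).
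\]
Finally, $|Z|^{2a/\pi}|Z-w|^{-2\gamma}$ is a multiple of a translate of $p_{Q_a}$, and the two densities have the same total mass.

\section{Main estimates}\label{sec:main}

\subsection{A lower bound from the areas of the inner parallel sets}

For $\kappa\ge0$, $0<x<\pi/2$ and $\sin x\cos x\le R-x<j_0$, put $\zeta:=(R-x-\sin x\cos x)/x$ and
\[
A_1:=\varphi(R-x)\tan x,\qquad A_2:=\kappa\zeta(\zeta+2),\qquad
A_3:=\kappa\zeta(\zeta+2\cos^2x)\frac{2x}{\sin2x}.
\]

\begin{proposition}\label{prop:level}
Suppose that $A_1,A_2,A_3\le1$. If a convex domain satisfies $|\Omega_r|\le\pi(1+\kappa)(R-r)_+^2$ for all $r\ge0$, then $\lambda_1(\Omega)\ge1$.
\end{proposition}

\begin{proof}
By approximation from inside, we may assume that $\Omega$ is a convex polygon with $|\Omega|<V_1:=\pi(1+\kappa)R^2$.

\smallskip
\textbf{Step 1: A weighted isoperimetric inequality.}
We construct a continuous decreasing function $\tau:[0,V_1)\to(0,\pi/2]$, with $\tau(0)=\pi/2$, such that
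\begin{equation}\label{eq:profile}
|\partial E|\cot\tau(V)\ge\int_0^V\csc^2\tau(v)\,dv
\quad\text{for every convex }E\subset\Omega_{\tau(V)}\text{ of area }V .
\end{equation}
Since $A_1\le1$, there is $\mu\ge1$ with $\mu(R-x)<j_0$ and $\mu\varphi(\mu(R-x))=\cot x$. For $V=\pi s^2$ with $s\le R-x$, define $\cot\tau(V)=\mu\varphi(\mu s)$. By \eqref{eq:bessel}, $\frac d{ds}(2\pi s\cot\tau)\ge2\pi s\csc^2\tau$. In this range \eqref{eq:profile} therefore follows from the classical isoperimetric inequality.

For larger $V$ we use $\tau\in(0,x]$ as the parameter, and set
\begin{gather*}
s=\sin\tau\cos\tau+\zeta\tau,\qquad r=\tau+s,\\
V=\pi(1+\kappa)(R-\tau)^2-\pi\kappa s^2,\qquad I=2\pi(1+\kappa)(R-\tau)-2\pi\kappa s .
\end{gather*}
At $\tau=x$ we have $s=R-x$, $V=\pi s^2$ and $I=2\pi s$, so the two ranges fit together. Since $r'=2\cos^2\tau+\zeta>0$, we have $r\le R$, and hence $V\ge\pi s^2$ and $I>0$. Also
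\[
V'=-I-2\pi\kappa sr'<0,\qquad I'=-2\pi-2\pi\kappa r',
\]
and $V\to V_1$ as $\tau\to0$. This defines $\tau(V)$.

Let $E\subset\Omega_\tau$ be convex of area $V$. Then $E_s\subset\Omega_r$, and Lemma~\ref{lem:perimeter} gives
\[
s|\partial E|\ge V+\pi s^2-\pi(1+\kappa)(R-r)^2=sI .
\]
To obtain \eqref{eq:profile}, it remains to show that $(I\cot\tau)'\le V'\csc^2\tau$. We compute
\[
\sin^2\tau\,(I\cot\tau)'-V'=2\pi\tau\Bigl[\kappa\zeta(\zeta+2\cos^2\tau)-\frac{\sin2\tau}{2\tau}\Bigr].
\]
The identity $2\tau/\sin2\tau=\int_0^1(\cos^2\tau+\xi^2\sin^2\tau)^{-1}d\xi$ shows that $\sin2\tau/(2\tau)$ is a harmonic mean of positive affine functions of $\cos^2\tau$. So the bracket is convex in $\cos^2\tau$. It is nonpositive at $\tau=0$ and $\tau=x$, because $A_2,A_3\le1$, and hence on the whole interval.

\smallskip
\textbf{Step 2: The cutoff at each level.}
Let $u>0$ be the first eigenfunction of $\Omega$. The sets $U_t:=\{u>t\}$ are convex \cite{BL}. The function $g(t,v):=|U_t\cap\Omega_{\tau(v)}|$ is continuous, because the level sets of $u$ and $d$ have zero area. For $t>0$, define
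\[
V(t):=\min\{v\in[0,|\Omega|]:g(t,v)\le v\},\qquad\tau_t:=\tau(V(t)),\qquad E(t):=U_t\cap\Omega_{\tau_t}.
\]
Then $|E(t)|=V(t)$. The function $V(t)$ is nonincreasing, so $\tau_t$ is nondecreasing. On $\Omega$ put
\[
\vartheta:=\min\{d,\tau_u\}\in(0,\pi/2].
\]

Fix $t$ and $v<V(t)$, and let $t_v:=\inf\{t':V(t')\le v\}\ge t$. For $t'<t_v$ we have $g(t',v)>v$, so $g(t_v,v)\ge v$. The set $U_{t_v}\cap\Omega_{\tau(v)}$ is contained in $E(t)$, and $\vartheta\ge\tau(v)$ on it. Thus, for each $v<|E(t)|$, we have $\vartheta\ge\tau(v)$ on a subset of $E(t)$ of area at least $v$. Comparing distribution functions and using \eqref{eq:profile}, we find
\begin{equation}\label{eq:inner}
\int_{E(t)}\csc^2\vartheta\le\int_0^{V(t)}\csc^2\tau(v)\,dv\le|\partial E(t)|\cot\tau_t .
\end{equation}

\smallskip
\textbf{Step 3: The outer part.}
On $U_t\setminus E(t)$ we have $d\le\tau_t\le\tau_u$, so $\vartheta=d$. Up to a null set, $\Omega$ is the disjoint union of the maximal normal segments along which $d$ equals the distance to the foot. Such a segment meets $U_t$, if at all, in an interval $d_1<d<d_2$ that starts on $\partial U_t$. Suppose that $d_1<\tau_t$. The integral of $\csc^2d$ over $(d_1,\min\{d_2,\tau_t\})$ equals $\cot d_1-\cot\tau_t$ if $d_2>\tau_t$, and is at most $\cot d_1$ otherwise. Orthogonal projection onto a side does not increase length, so integration over the feet gives
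\[
\int_{U_t\setminus E(t)}\csc^2\vartheta\le\int_{\partial U_t\cap\{d<\tau_t\}}\cot\vartheta\;-\;\mathcal H^1(U_t\cap\partial\Omega_{\tau_t})\cot\tau_t .
\]
The boundary of $E(t)$ is covered by $U_t\cap\partial\Omega_{\tau_t}$ and $\partial U_t\cap\{d\ge\tau_t\}$, and $\vartheta=\tau_t$ on the latter set. Adding \eqref{eq:inner}, we obtain
\[
\int_{U_t}\csc^2\vartheta\le\int_{\partial U_t}\cot\vartheta .
\]
The function $u\cot\vartheta$ is bounded, since $u/d$ is bounded and $\tau_t\ge\tau(|\Omega|)>0$. Multiply by $2t$ and integrate in $t$. The coarea formula yields
\[
\int_\Omega(1+\cot^2\vartheta)u^2\le\int_\Omega2u|\nabla u|\cot\vartheta\le\int_\Omega\bigl(|\nabla u|^2+u^2\cot^2\vartheta\bigr).
\]
Hence $\lambda_1(\Omega)\ge1$.
\end{proof}

\subsection{Reduction to right triangles}

\begin{lemma}\label{lem:cell}
A triangle $Q$ with acute base angles $a,b$ satisfies $2|Q|\DN(Q)\ge F(a)+F(b)$.
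\end{lemma}

\begin{proof}
First let $P$ be a convex polygon with base angles $a$ and $\pi/2$. For $v$ as in \eqref{eq:strip}, let $v^*$ be the Steiner symmetrization of $|v|$ in $t$. The density $p_{Q_a}$ is even in $t$ and decreasing on $(0,\pi)$. For every $(x_0,t_0)$, the Hardy--Littlewood and P\'olya--Szeg\H o inequalities therefore give
\[
\int p_{Q_a}(x-x_0,t-t_0)\,v^2\le\int p_{Q_a}(x-x_0,t)\,(v^*)^2\le\frac2{F(a)}\int|\nabla v|^2 .
\]
Averaging with the measure $\nu$ of Lemma~\ref{lem:Li}, we get $2|P|\DN(P)\ge F(a)$.

Now cut $Q$, perpendicularly to its base, into two pieces whose areas are in the ratio $F(a):F(b)$. By the first part, the mixed eigenvalue of each piece is at least $(F(a)+F(b))/(2|Q|)$. Adding the two energy inequalities proves the lemma.
\end{proof}

Join an interior point $O$ of a triangle to the vertices. The three angles are divided into six angles $a_1,\dots,a_6$, whose sum is $\pi$. Let $d_1,d_2,d_3$ be the distances from $O$ to the side lines.

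\begin{proposition}\label{prop:six}
Suppose that $\triangle$ has no angle larger than $5\pi/7$, or is isosceles. Then there is a point $O$, with $d_i\le1.56\,d_j$ for all $i,j$, such that $a_1,\dots,a_6$ are acute and
\[
\lambda_1(\triangle)|\triangle|\ge\frac12\sum_{k=1}^6F(a_k).
\]
In the isosceles case $O$ can be chosen on the axis of symmetry.
\end{proposition}

\begin{proof}
The conditions $d_i\le1.56\,d_j$ define a compact convex subset $K$ of the interior of $\triangle$. In the isosceles case we intersect $K$ with the axis, and the six angles are then acute for every $O\in K$. They are also acute in the other case. Indeed, if an angle $\beta$ had a part $a\ge\pi/2$, one of the ratios $d_j/d_i$ would equal
\[
\frac{\sin(\beta-a)}{\sin a}\le-\cos\beta\le\cos\frac{2\pi}7<\frac1{1.56}.
\]

Let $P_i$ be the triangle with apex $O$ over the $i$th side, and let $a,b$ be its base angles. Since $2|P_i|=d_i^2(\cot a+\cot b)$, we have
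\[
\mu_i:=\frac{F(a)+F(b)}{2|P_i|}=\frac{G_i(O)}{d_i^2},
\]
where $G_i(O)$ is a weighted mean of two values of $G$. Send $O$ to the point whose distances to the side lines are proportional to $G_i(O)^{1/2}$. This map is continuous, and it maps $K$ into $K$ by \eqref{eq:G}, as $\sqrt{24}/\pi<1.56$. By Brouwer's theorem it has a fixed point. There the $\mu_i$ coincide, so each equals $\sum_kF(a_k)/(2|\triangle|)$. By Lemma~\ref{lem:cell}, $\lambda_1(\triangle)\ge\min_i\DN(P_i)\ge\mu_1$.
\end{proof}

\subsection{Lower bound for the mixed eigenvalue}

Define
\begin{gather*}
\ell(a):=\frac{7\sqrt3\pi^2}{36}-\Bigl(\frac{27}2-\pi^2\Bigr)\Bigl(a-\frac\pi6\Bigr),\qquad
\eta(a):=\cot a-\sqrt3+4\Bigl(a-\frac\pi6\Bigr),\\
\omega(\eta):=\bigl(3\sqrt3+\eta/2\bigr)^{1/3}-\sqrt3 .
\end{gather*}
Convexity of the cotangent gives $\eta\ge0$ on $(0,\pi/2)$. The function $\omega$ is increasing and concave, and $\omega(0)=0$. Hence it is subadditive, and $\omega(\eta)\le\eta/18$.

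\begin{proposition}\label{prop:F}
For $0<a<\pi/2$,
\begin{equation}\label{eq:F}
F(a)\ge\frac{\pi^2}4\cot a+\ell(a)+\omega(\eta(a)).
\end{equation}
\end{proposition}

The proof uses two estimates for $G$.

\begin{lemma}\label{lem:thin}
If $0<z\le0.12$, then $G(z)\ge\frac{\pi^2}4+(23z)^{1/3}$.
\end{lemma}

\begin{proof}
Write $c=\pi^2/4$. For $0\le H\le\frac12$ and $f(0)=0$, we have
\begin{equation}\label{eq:robin}
\int_0^1f'^2-Hf(1)^2\ge\Bigl(c-2H-\frac{H^2}2\Bigr)\int_0^1f^2 .
\end{equation}
Indeed, the best constant is $k^2$, where $k\in(0,\pi/2]$ solves $k\cot k=H$. For $H>0$, the partial fraction expansion of the tangent gives
\[
\frac1H=\sum_{n\ge1}\frac2{(n-\frac12)^2\pi^2-k^2}\le\frac2{c-k^2}+\frac2{\pi^2}.
\]
Thus $c-k^2\le2H/(1-2H/\pi^2)\le2H+H^2/2$.

The triangle $\{0<s<1,\ 0<y<\sqrt z\,s\}$ with base $y=0$ has mixed eigenvalue $G(z)/z$. Let $H:[0,1]\to[0,\frac12]$ be smooth with $H(1)=0$, and put $P=H/(zs)$. Let $v$ be smooth and vanish on the base. Integrating $v_s^2\ge2Pvv_s-P^2v^2$ by parts gives
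\[
\iint v_s^2\ge-\iint(P'+P^2)v^2-\int_0^1\sqrt z\,P\,v(s,\sqrt z\,s)^2\,ds .
\]
Now apply \eqref{eq:robin} on each vertical segment. It follows that $G(z)\ge c+E$ whenever
\begin{equation}\label{eq:riccati}
-sH'-H-\Bigl(\frac1z+\frac12\Bigr)H^2+c-(c+E)s^2\ge0\quad\text{on }(0,1).
\end{equation}
Take $E=(23z)^{1/3}\le1.403$, $b=0.84$, $w=(1-s^2)/E$ and $H=E^2w/(2+2bw)$. Then $H<0.44$. The left side of \eqref{eq:riccati} equals $Ew(1+bw)^{-2}(C_0+C_1w+C_2w^2)$, where
\[
C_0=c-2b-\frac E2>0,\qquad C_1=2bc-b^2+\frac32bE-\frac{23}4-\frac{E^3}8,\qquad C_2=b^2(c+E).
\]
The quantity $C_1+2\sqrt{C_0C_2}$ is concave in $E$. It exceeds $0.03$ at $E=0$ and $0.07$ at $E=1.403$, so it is positive in between. This proves \eqref{eq:riccati}.
\end{proof}

\begin{lemma}\label{lem:middle}
Let $z=(1+e)^2/3$ with $-0.4\le e\le\sqrt3-1$, and let $\xi:=1-243/(32\pi^2)$. Then
\[
G(z)\ge\frac{4\pi^2}9\,m,\qquad m:=1+\xi e-0.0485\,e^2(3-e).
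\]
\end{lemma}

\begin{proof}
\textbf{Step 1: Explicit modes.}
Let $\langle\cdot\rangle$ denote the mean over $\{X,Y>0,\ 3X+Y<\pi\}$, and put $Dv=(D_1v,D_2v)=(v_X,\sqrt3v_Y)$. After rescaling, the claim is
\begin{equation}\label{eq:claim}
\bigl\langle(D_1v)^2+(1+e)^2(D_2v)^2\bigr\rangle\ge4m\langle v^2\rangle\quad\text{whenever }v=0\text{ on }X=0 .
\end{equation}
For $e=0$, the eigenfunctions of this form correspond to the Dirichlet eigenfunctions of the equilateral triangle that are invariant under all its symmetries. By Lam\'e's classification \cite{Mc}, the eigenvalues are $\frac43(i^2+ij+j^2)$, with $1\le i\le j$ and $i\equiv j\pmod3$. The first three are $4$, $16$ and $28$. The first two eigenfunctions are
\[
u_1=\sin2X+2\sin X\cos Y,\qquad u_2=\sin4X-2\sin2X\cos2Y,\qquad\langle u_i^2\rangle=\tfrac32 .
\]
The function $\psi=2\sin Y(\cos Y+\cos3X)$ vanishes on both Neumann sides. Hence $(\sqrt3\psi_Y,-\psi_X)$ is orthogonal to $Dv$ for every admissible $v$. The fields
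\[
f_0=(\sqrt3\psi_Y,-\psi_X)/\sqrt{18},\qquad f_1=-Du_1/\sqrt6,\qquad f_2=Du_2/\sqrt{24}
\]
are orthonormal. Their second components are
\[
g_0=\sqrt2\sin3X\sin Y,\qquad g_1=\sqrt2\sin X\sin Y,\qquad g_2=\sqrt2\sin2X\sin2Y .
\]
Elementary integration gives
\[
W:=\bigl(2\langle g_ig_j\rangle-\delta_{ij}\bigr)_{i,j=0}^2=\frac{243}{\pi^2}
\begin{pmatrix}0&3/160&3/140\\3/160&-1/32&1/80\\3/140&1/80&-1/128\end{pmatrix}.
\]

\smallskip
\textbf{Step 2: Reduction to a matrix inequality.}
Put $c_i=\langle Dv\cdot f_i\rangle$. Then $c_0=0$, and the eigenfunction expansion gives
\[
4\langle v^2\rangle\le\tfrac17\langle|Dv|^2\rangle+\tfrac67\bigl(c_1^2+\tfrac18c_2^2\bigr).
\]
Set $p=1-m/7$, $q=(1+e)^2-m/7$ and $y=(p-q)/(p+q)$. In our range $m$ increases with $e$, and $0.88<m<1.11$. It follows that $p,q>0$, that $-0.55\le y\le0.6$, and that $y\ge0.25$ when $e\le-0.2$.

The Gram matrix of the $f_i$ with weights $1/p$ and $1/q$ on the two components is $(\mathrm{Id}+yW)/(p(1-y))$. The Cauchy--Schwarz inequality and $c_0=0$ therefore give
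\[
\bigl\langle p(D_1v)^2+q(D_2v)^2\bigr\rangle\ge p(1-y)\,(c_1,c_2)S^{-1}(c_1,c_2)^{\mathsf T},
\]
where $S_{ij}=\delta_{ij}+yW_{ij}-y^2W_{0i}W_{0j}$, $i,j\in\{1,2\}$, is the Schur complement. So \eqref{eq:claim} holds if
\[
B:=\operatorname{diag}(\Theta,8\Theta)-S\ \text{ is positive semidefinite},\qquad\Theta:=\frac{(7-m)(1-y)}{6m}.
\]

\smallskip
\textbf{Step 3: Verification.}
Write $m=1+eM$, with $M=\xi-0.0485e(3-e)$. Expansion gives
\begin{gather*}
B_{11}=y^2\Bigl(\frac{qU}{3m(2+e)^2}-(\xi-W_{01}^2)\Bigr),\\
U:=0.582(3-e)+6\xi-(7-6\xi)(2+e)M+2M^2 .
\end{gather*}
Here $\xi-W_{01}^2<0.0175$. With errors below $0.001$ on our interval,
\begin{align*}
qU-0.1125\,m(2+e)^2&\approx0.1034+0.3932e+0.0750e^2+0.0779e^3\\&\qquad-0.2232e^4-0.3056e^5+0.0069e^6,\\
qU-0.087\,m(2+e)^2&\approx0.2054+0.5188e+0.1092e^2+0.0739e^3\\&\qquad-0.2220e^4-0.3043e^5+0.0069e^6 .
\end{align*}
The first polynomial is at least $0.1034+0.2e$ on $[0,0.74]$, and at least $0.1034+0.3932e>0.02$ on $[-0.2,0]$. The second is at least $0.2054+0.5188e+0.044e^2>0.004$ on $[-0.4,-0.2]$. Hence $B_{11}\ge\sigma y^2$, with $\sigma=0.02$ for $e\ge-0.2$ and $\sigma=0.0115$ for $e<-0.2$.

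In particular $\Theta\ge S_{11}$, so $B_{22}\ge8S_{11}-S_{22}$. It now suffices to check that
\[
\sigma(8S_{11}-S_{22})-(W_{12}-yW_{01}W_{02})^2>0 .
\]
Up to an error below $10^{-4}$, the left side is
\[
\sigma(7-5.9629y-1.4266y^2)-(0.30776-0.24356y)^2,
\]
which is concave in $y$. For $\sigma=0.02$ it exceeds $0.001$ at $y=-0.55$ and $y=0.6$. For $\sigma=0.0115$ it exceeds $0.001$ at $y=0.25$ and $y=0.6$. This covers both cases.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:F}]
Put $t=\cot a$, $z=t^{-2}$ and $b=\frac{27}2-\pi^2-\frac29=3.40817\ldots$

\smallskip
\textbf{The case $z\le0.12$.}
By Lemma~\ref{lem:thin}, it suffices to prove $(23t)^{1/3}\ge\ell+\omega(\eta)$ for $t\ge5/\sqrt3$. At $t=5/\sqrt3$ the left side exceeds $4.049$ and the right side is less than $4.037$. The derivative of the left side exceeds $0.947\,t^{-2/3}$. Since $d\eta/dt\le1$ and $3\sqrt3+\eta/2\ge t/2$, the derivative of the right side is at most
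\[
t^{-2/3}\Bigl(\frac{3.631\,t^{2/3}}{1+t^2}+\min\Bigl\{\frac{t^{2/3}}{18},\,0.265\Bigr\}\Bigr).
\]
The expression in parentheses is at most $0.79+0.14$ for $t\le4$, and at most $0.54+0.265$ for $t\ge4$.

\smallskip
\textbf{The case $0.12\le z\le1$.}
Here $\tan a=(1+e)/\sqrt3$, with $e$ as in Lemma~\ref{lem:middle}. The difference between $da/de=\sqrt3/(4+2e+e^2)$ and $\frac{\sqrt3}4(1-\frac e2)$ has the sign of $e$. Hence $a-\frac\pi6\ge\frac{\sqrt3}4(e-\frac{e^2}4)$, and
\[
\frac{\pi^2}4+\Bigl(\ell+\frac\eta{18}\Bigr)\tan a\le\frac{4\pi^2}9(1+\xi e)-\frac b{16}e^2(3-e)\le\frac{4\pi^2}9m\le G(z).
\]

\smallskip
\textbf{The case $z\ge1$.}
Since $\ell+\eta/18\le b\arctan t-0.341+t/18$, it suffices to prove
\[
t\,(G(z)-2.523)\ge b\arctan t-0.341 .
\]
For $1\le z\le3$, concavity and \eqref{eq:G} give $G(z)\ge\pi^2/2+0.15(z-1)$. So the left side is at least $2.261t+0.15/t$. The tangent to $\arctan$ at $\frac34$ bounds the right side by $2.182t+0.217$, which is smaller for $t\le1$. For $z\ge3$ the left side is at least $2.717t$. The tangent at $\frac12$ bounds the right side by $2.727t-0.124$, which is again smaller.
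\end{proof}

\section{Proof of Theorem \ref{thm:tri}}\label{sec:tri}

Let $\beta_1\le\beta_2\le\beta_3$ be the angles of $\triangle$, so that $T=\sum_j\cot(\beta_j/2)$.

\subsection{Step 1: Case $\beta_3\le5\pi/7$}
Take the six angles of Proposition~\ref{prop:six}. Convexity of the cotangent gives $\sum_k\cot a_k\ge2T$. Since $\sum_ka_k=\pi$, we have
\[
\sum_k\ell(a_k)=\frac{7\sqrt3\pi^2}6,\qquad\sum_k\eta(a_k)\ge2(T-3\sqrt3).
\]
Summing \eqref{eq:F} and using the subadditivity of $\omega$, we obtain
\[
J_1(\triangle)\ge\tfrac12\,\omega\bigl(2(T-3\sqrt3)\bigr)=\tfrac12\bigl(T^{1/3}-\sqrt3\bigr).
\]

\subsection{Step 2: Case $\beta_3>5\pi/7$}
Let $\triangle^*$ be the isosceles triangle on the longest side of $\triangle$ with the same height. It is a Steiner symmetrization of $\triangle$, so $\lambda_1(\triangle)\ge\lambda_1(\triangle^*)$ \cite{PS}. Its base angle $\beta$ satisfies $2\cot\beta=\cot\beta_1+\cot\beta_2$. Hence $\beta<\pi/7$ and $t:=\cot(\beta/2)>4$.

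Apply Proposition~\ref{prop:six} to $\triangle^*$. The six angles are $a$, $\beta-a$ and $\pi/2-\beta$, each occurring twice. The sines of the first two differ by a factor of at most $1.56$. So both angles are less than $\frac13$, and Lemma~\ref{lem:thin} applies to them. By \eqref{eq:G}, $F(\pi/2-\beta)\ge5.24\tan\beta\ge10.48/t$. As $\cot$ and $\cot^{1/3}$ are convex on $(0,\pi/4)$, we get
\[
\lambda_1(\triangle)|\triangle|\ge\frac{\pi^2}2t+2(23t)^{1/3}+\frac{10.48}t .
\]
On the other hand, the identity $\cot\frac\alpha2=2\cot\alpha+\tan\frac\alpha2$ gives
\[
T(\triangle)=2t-\frac2t+\tan\frac{\beta_1}2+\tan\frac{\beta_2}2+\tan\frac{\beta_1+\beta_2}2\le2t-\frac2t+2\tan\frac\pi7\le\frac94t .
\]
Combining these estimates with the arithmetic--geometric mean inequality,
\[
J_1-\tfrac12\bigl(T^{1/3}-\sqrt3\bigr)\ge5t^{1/3}+\frac{15.4}t-11.49\ge4\Bigl[\Bigl(\frac53\Bigr)^3\,15.4\Bigr]^{1/4}-11.49>0.1 .
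\]

\subsection{Step 3: The functional $J_2$ and the converse bounds}
Put $w=\sqrt T-3^{3/4}\ge0$. From the definitions,
\[
J_2-J_1=\Bigl(\frac{\pi^2}4-C_*\Bigr)w^2+2\Bigl(\frac{\pi^2}43^{3/4}-C_*(3^{3/4}+\sqrt\pi)\Bigr)w\ge1.07w^2-0.002w .
\]
Taylor's formula gives $\frac12(T^{1/3}-\sqrt3)\ge0.253w-w^2/54$. Thus $J_2\ge w/4+w^2\ge(T-3\sqrt3)/20$, which completes the proof of \eqref{eq:tri}.

By \eqref{eq:Siudeja}, both functionals are at most $\frac{4\pi^2}9(T-3\sqrt3)$. The converse bounds will therefore follow once we show that $J_1=O(T^{1/3})$. Let the longest side have length one, and let $H$ be the corresponding height. Then $T\ge2/H$. With $\varepsilon=H^{2/3}/2$, the triangle contains a rectangle with sides $\varepsilon$ and $(1-\varepsilon)H$. Hence
\[
\lambda_1(\triangle)|\triangle|\le\frac{\pi^2}{2H(1-\varepsilon)^2}+\frac{\pi^2H}{2\varepsilon^2}=\frac{\pi^2}{2H}+O(H^{-1/3})\le\frac{\pi^2}4T+O(T^{1/3}).
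\]
This proves Theorem~\ref{thm:tri}. \qed

\section{Proof of Theorem \ref{thm:convex}}\label{sec:convex}

Both inequalities come from the following statement.

\begin{proposition}\label{prop:theta}
Let $0<\theta\le1$ and $R>0$. If a convex domain satisfies $|\Omega_r|\le\pi\theta^{-2}(R-r)_+^2$ for all $r\ge0$, then
\[
\lambda_1(\Omega)R^2\ge\max\Bigl\{\frac43(1+\theta)^2,\ \frac{\pi^2}4(1+\theta^2)\Bigr\}.
\]
\end{proposition}

The second entry of the maximum is the larger for $\theta\le0.557$, and the first is the larger for $\theta\ge0.6$. So it suffices to prove the second bound for $\theta\le0.6$ and the first for $\theta\ge0.557$.

\subsection{Step 1: Case $\theta\le0.6$}
Scale $\Omega$ so that $R=\frac\pi2\sqrt{1+\theta^2}$. There is $\delta\in(0,0.3)$ with $R=\frac\pi2-\delta+\sin2\delta$. We apply Proposition~\ref{prop:level} with $x=\frac\pi2-\delta$ and $\kappa=\theta^{-2}-1$. Then $\zeta=\sin2\delta/(2x)$.

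Replacing $4,6,\dots$ by $2$ in \eqref{eq:bessel} gives $\varphi(s)\le s/(1+\sqrt{1-s^2})$ for $s\le1$. Hence $\varphi(\sin2\delta)\le\tan\delta$, that is, $A_1\le1$.

The condition $A_2\le1$ is equivalent to $(1-\theta^2)(1+\zeta)^2\le1$. Since $1+\zeta\le\pi/(2x)$, it follows from $R^2+x^2\ge\pi^2/2$. This last inequality holds because $\sin2\delta\ge2\delta-\frac43\delta^3$, so that $R^2+x^2\ge\pi^2/2+2\delta^2-5\delta^3$.

Finally, $2\sin^2\delta=2x\zeta\tan\delta\le\zeta$. Thus $A_3=\kappa(\zeta+2\sin^2\delta)\le A_2$, and $\lambda_1(\Omega)\ge1$.

\subsection{Step 2: Case $\theta\ge0.557$}
Scale $\Omega$ so that $R=\frac2{\sqrt3}(1+\theta)$. Choose $i$ with $\theta_i\le\theta\le\theta_{i+1}$ in Table~\ref{tab}, and put
\[
R_i=\frac2{\sqrt3}(1+\theta_{i+1}),\qquad\sqrt{1+\kappa_i}=\frac{1+\theta_i}{\theta_i(1+\theta_{i+1})}.
\]
The affine function $(R-r)/\theta$ is at most $\sqrt{1+\kappa_i}\,(R_i-r)$ at $r=0$ and $r=R$, and hence on $[0,R]$. So $|\Omega_r|\le\pi(1+\kappa_i)(R_i-r)_+^2$ for all $r\ge0$. In each row of the table we have $\frac12<R_i-x_i<1.75$ and $A_1,A_2,A_3<1$. Proposition~\ref{prop:level} gives $\lambda_1(\Omega)\ge1$. This proves Proposition~\ref{prop:theta}.

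\begin{table}[ht]
\centering\small
\begin{tabular}{rccccc@{\qquad\quad}rccccc}
\toprule
$i$&$\theta_i$&$x_i$&$A_1$&$A_2$&$A_3$&$i$&$\theta_i$&$x_i$&$A_1$&$A_2$&$A_3$\\
\midrule
1&0.557&1.295&0.981&0.984&0.790&10&0.743&1.064&0.998&0.997&0.980\\
2&0.585&1.267&0.988&0.994&0.828&11&0.763&1.031&0.998&0.993&0.993\\
3&0.610&1.241&0.992&0.997&0.856&12&0.785&0.996&0.998&0.980&0.996\\
4&0.632&1.218&0.997&0.996&0.876&13&0.807&0.958&0.998&0.964&0.996\\
5&0.652&1.195&0.998&0.994&0.893&14&0.830&0.912&0.999&0.948&0.994\\
6&0.670&1.171&0.998&0.998&0.914&15&0.857&0.848&0.997&0.929&0.990\\
7&0.688&1.147&0.999&0.998&0.931&16&0.890&0.765&0.997&0.865&0.935\\
8&0.706&1.121&0.998&0.998&0.948&17&0.930&0.570&0.990&0.736&0.797\\
9&0.724&1.094&0.998&0.998&0.964&18&1&&&&\\
\bottomrule
\end{tabular}
\medskip
\caption{The numbers $A_1,A_2,A_3$ for $(\kappa,x,R)=(\kappa_i,x_i,R_i)$, rounded to three decimals. The entries $\theta_i$ and $x_i$ are exact.}\label{tab}
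\end{table}

\subsection{Step 3: Conclusion}
The concave function $|\Omega_r|^{1/2}$ lies below each of its tangent lines. The tangent at $r=0$ shows that Proposition~\ref{prop:theta} applies with
\[
R=\frac{2|\Omega|}{|\partial\Omega|},\qquad\theta^2=\frac{4\pi|\Omega|}{|\partial\Omega|^2}.
\]
The bound $\lambda_1R^2\ge\frac{\pi^2}4(1+\theta^2)$ is then the second inequality of Theorem~\ref{thm:convex}.

Next let $K=\Omega_{1/h}$. By \eqref{eq:KL}, the tangent at $r=1/h$ shows that Proposition~\ref{prop:theta} applies with
\[
\theta^2=\frac{4\pi|K|}{|\partial K|^2},\qquad R=\frac{1+\theta}h .
\]
The bound $\lambda_1R^2\ge\frac43(1+\theta)^2$ now reads $\lambda_1\ge\frac43h^2$. \qed

\end{document}
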